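\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{shypothesis}[theorem]{Standing Hypothesis}
\newtheorem{strategy}[theorem]{The key reduction and the basic strategy}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\bK}{\mathbf{K}}
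\newcommand{\KH}{\mathbf{KH}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Hl}{\mathbb{H}(\Z/\ell)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\cpl}{^{\wedge}_{\rho_G}}
\newcommand{\EG}{\mathrm{E}G^{gm}}

\begin{document}

\title{Equivariant Homotopy K-Theory and Derived completions: a proof by frame bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1986 Thomason asked for an algebraic Atiyah--Segal theorem free of finiteness conditions. Carlsson and Joshua obtained one for equivariant G-theory by means of derived completion. Carlsson, Joshua and Pelaez then stated its analogue for the equivariant homotopy K-theory of normal quasi-projective schemes. {\it We give a short proof of the latter theorem in which the acting group is never changed.} It rests on one injectivity statement for the variety of frames in a faithful representation.

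The proof gives the entire theorem for all linear algebraic groups in characteristic zero, and for all linearly reductive groups in characteristic $p$. For the remaining groups it gives every assertion except the integral one, which it gives after inverting $p$. This exception is unavoidable: for each of these groups we show that the integral assertion is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Carlsson and Joshua \cite{CJ23}, answering a question of Thomason \cite{Th86}, identified a derived completion of equivariant G-theory with the G-theory of the Borel construction. The main theorem of Carlsson, Joshua and Pelaez \cite[Theorem 1.4]{CJP} is the corresponding statement for the homotopy K-theory $\KH(X,G)$ of equivariant perfect complexes on a possibly singular scheme $X$. Their argument passes from $G$ to a general linear group, to a Borel subgroup, to a maximal torus and finally to $\mathbb{G}_m$. Along the way it has to compare the completions and the Borel constructions belonging to these groups.

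The {\it goal of this paper} is a direct proof that needs none of these reductions. One point must be made at the outset. {\it As stated in \cite{CJP}, the integral part of the theorem is false for groups in positive characteristic that are not linearly reductive.} We prove it for every other group, we prove the remaining parts for all groups, and we give counterexamples in the appendix.

Krishna and Nath \cite[Remark 1.8]{KN} had already observed that no correct proofs were known for two steps of \cite{CJP}, namely its Lemma 2.8 and Proposition 2.9. They prove a completion theorem for $\KH$ for toric varieties, and in characteristic zero for actions whose stabilizers are extensions of finite groups by groups of multiplicative type. Elmanto, Kubrak and Sosnilo \cite{EKS} also treat the latter case, building on work of Tabuada and Van den Bergh \cite{TV} on smooth filtrable schemes. These papers use Lurie's completion at the augmentation ideal, and \cite{KN} and \cite{EKS} rely on equivariant resolution of singularities and equivariant cdh descent. We use none of these completion theorems, and no result of \cite{CJ23} or \cite{CJP}.

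\begin{shypothesis}\label{hyp}
\begin{enumerate}[\rm(i)]
\item The base is an infinite perfect field $k$ of characteristic $p\ge 0$, and $G$ is a smooth linear algebraic group over $k$, possibly disconnected.
\item A {\it $G$-scheme} is a quasi-projective $k$-scheme with a $G$-action that admits a $G$-linearized ample line bundle. Every normal quasi-projective scheme $X$ with a $G$-action qualifies. Indeed, $X$ has an ample bundle $\cL$ linearized for the identity component $G^0$ \cite[Theorem 1.6]{Su}, and one takes the norm of $G\times_{G^0}\cL$ along the finite \'etale map $G\times_{G^0}X\to X$.
\item $\EG=\{U_m\}$ is any admissible system of free $G$-schemes (Definition \ref{adm}). In particular it may be the system $\mathrm{E}\tilde G^{gm}$ that \cite{CJP} attaches to an ambient group $\tilde G\supseteq G$. We put
\[\KH(\EG\times_GX)=\holim_m\KH(U_m\times_GX).\]
\end{enumerate}
\end{shypothesis}

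Write $A=\bK(\Spec k,G)$ and $B=\bK(\Spec k)$, and let $\rho_G:A\to B$ be the restriction map.

\begin{strategy}
Let $V$ be a faithful representation and let $P=\GL(V)$ be its variety of frames.
\begin{enumerate}[\rm(i)]
\item Each $\KH(U_m\times_GX)$ is already complete. So it suffices to show that the cofibers of the maps $\KH(X,G)\to\KH(U_m\times_GX)$ have pro-zero homotopy groups after smashing over $A$ with a $B$-module.
\item If $X$ is replaced by $X\times P$, this follows from three straight-line homotopies.
\item Replacing $X$ by $X\times P$ is injective on the homotopy groups in question. The reason is that $P$ is built from punctured vector bundles and $\Ga$-torsors. The Euler classes of these bundles lie in the augmentation ideal, so they act by zero. The $\Ga$-torsors are the only place where the characteristic matters.
\end{enumerate}
\end{strategy}

For a prime $\ell\neq p$, let $\rho_\ell:\bS\to\Hl$ be the unit map. As in \cite{CJP}, a subscript $\ell$ denotes the smash product with $\Hl^{\wedge n}$, for any fixed $n\ge1$.

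\begin{theorem}\label{main}
Let $X$ be a $G$-scheme.
\begin{enumerate}[\rm(i)]
\item Assume that $p=0$, or that the geometric stabilizers of $X$ are linearly reductive, as they are when $G$ is. Then pull-back to the Borel construction factors through the derived completion and induces a weak equivalence
\[\KH(X,G)\cpl\overset{\simeq}{\longrightarrow}\KH(\EG\times_GX).\]
If $p>0$, then for all $G$ and $X$ it induces $(\KH(X,G)[1/p])\cpl\simeq\holim_m\big(\KH(U_m\times_GX)[1/p]\big)$.
\item For all $G$ and $X$ and every prime $\ell\ne p$, pull-back induces weak equivalences
\[(\KH(X,G)_\ell)\cpl\simeq\KH(\EG\times_GX)_\ell,\qquad
\KH(X,G)^\wedge_{\rho_\ell\circ\rho_G}\simeq\KH(\EG\times_GX)^\wedge_{\rho_\ell}.\]
\item For all $G$ and $X$, the spectrum $\KH(\EG\times_GX)$ is independent of the admissible system.
\end{enumerate}
The equivalences in {\rm(i)} and {\rm(ii)} are contravariantly functorial for equivariant maps, and covariantly functorial for equivariant maps that are proper and perfect.
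\end{theorem}

\begin{theorem}\label{counter}
Let $p>0$ and suppose that $G$ is not linearly reductive. Then there is a normal quasi-projective $G$-scheme $X$ such that $\KH(X,G)\to\KH(X,G)\cpl$ is a weak equivalence, while $\KH(X,G)\to\KH(\EG\times_GX)$ is not injective on $\pi_0$. For $G=\Z/p$ one can take a normal projective surface.
\end{theorem}

Thus Theorem \ref{main} proves each part of \cite[Theorem 1.4]{CJP} for exactly those groups for which it is true. The proof of Theorem \ref{main} does not depend on Theorem \ref{counter}. Its {\it main differences} from the argument of \cite{CJP} are as follows.
\begin{enumerate}[\rm(i)]
\item Only one group and one completion occur. No comparison of derived completions, and no structure theorem for representation rings, is required.
\item We assume no equivariant Thom isomorphism, no invariance under equivariant affine bundles, and no vanishing theorem for negative equivariant K-groups.
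\item The comparison map involves no choice of null-homotopies. It is therefore natural by construction, and no towers have to be rectified.
\item Part (iii) is a formal consequence of (i). It needs neither a cdh descent argument nor the assumption that $G$ is special.
\end{enumerate}

Several ingredients have precedents. The nilpotence in Lemma \ref{nilp} is the starting point of Atiyah and Segal \cite{AS69}. Proving a completion theorem by showing, with Euler classes, that a pro-group vanishes goes back to \cite{AHJM}. The closest relative of our use of $P$ is Schwede's proof of the completion theorem for equivariant bordism by means of Chern classes of representations \cite[\S3]{Sch}. Lemma \ref{homotopy} is a variant of the contractibility argument in \cite[\S4.2]{MV}, and (iii) uses the familiar product of two models, as in \cite{CJP}. The projective completion in Lemma \ref{torsor} comes from Thomason's proof of homotopy invariance for G-theory \cite[\S4]{Th87}. Hoyois \cite{Ho} stressed that, for stacks, invariance under affine bundles is not a formal consequence of $\bA^1$-invariance.

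\subsection{Basic conventions and terminology}
We work with stable $\infty$-categories, and all functors and smash products are derived. The rings $A$ and $B$ are connective, with $\pi_0A=R(G)$ and $\pi_0B=\Z$. We write $J\subset R(G)$ for the augmentation ideal, and regard $B$-modules as $A$-modules through $\rho_G$. A spectrum is {\it $c$-connective} if its homotopy groups vanish below degree $c$. The group $G$ acts trivially on the algebraic simplices $\Delta^n$, and on $\bA^1$ when this parametrizes a homotopy.

\subsection{Outline of the paper}
Sections 2, 3 and 4 collect what we need about homotopy K-theory, the Borel construction and derived completion. Section 5 reduces the completion theorem to the injectivity statement. Section 6 proves that statement and then Theorem \ref{main}. The appendix proves Theorem \ref{counter}.

\section{Equivariant Homotopy K-theory: basic terminology and properties}

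\subsection{Definitions}\label{defs}
For a $G$-scheme $Y$, let $D(Y)$ be the bounded derived category of equivariant coherent sheaves. Let $\Perf(Y,G)\subseteq D(Y)$ consist of the complexes that are perfect on $Y$. Both are full subcategories of $D_{qc}([Y/G])$ (see \cite[Appendix C]{HNR}), and they coincide when $Y$ is smooth. With $\KK$ denoting non-connective K-theory, the definition used in \cite{CJP} and here is
\[\KH(X,G)=\hocolim_{[n]\in\Delta^{op}}\KK\big(\Perf(X\times\Delta^n,G)\big).\]
By construction it is invariant under $X\times\bA^1\to X$. For a free action it is the ordinary homotopy K-theory of the quotient. We use three facts about the ordinary theory.
\begin{itemize}
\item It satisfies Nisnevich descent on Noetherian algebraic spaces \cite[\S4]{HK}.
\item For a Noetherian scheme $Y$, the map $\KH(Y)\to\KH(Y_{red})$ is an equivalence \cite{We}.
\item For a Noetherian scheme $Y$ of dimension $d$, the spectrum $\KH(Y)$ is $(-d)$-connective \cite[Theorem 1]{KS}.
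\end{itemize}

\subsection{Basic properties and localization sequences}
Localization is delicate for equivariant perfect complexes on $X\times Y$, but elementary for coherent sheaves on $Y$. We therefore keep the two variables apart.

Let $\cR=D(\Spec k)$. An {\it $\cR$-linear category} is a small idempotent complete stable $\infty$-category with an action of $\cR$. A sequence $\cD'\to\cD\to\cD''$ is {\it exact} if $\cD'$ is a thick subcategory of $\cD$ and $\cD''$ is the idempotent completion of $\cD/\cD'$.

Every object of $\cR$ is dualizable. Hence the Ind-extension of an $\cR$-linear functor has a right adjoint that is $\cR$-linear and preserves colimits. Tensoring these adjunctions with an $\cR$-linear category $\cC$ gives two standard facts (see \cite[\S\S4--5]{HSS}). First, the functor $\cC\otimes_\cR-$, which preserves colimits, also preserves exact sequences. Second, the objects $\cF\otimes\cM$, which generate $\cC\otimes_\cR\cD$, satisfy
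\begin{equation}\label{homs}
\Hom(\cF\otimes\cM,\cF'\otimes\cM')\simeq\Hom_{\Ind\cC}\big(\cF,\cF'\otimes\uHom(\cM,\cM')\big).
\end{equation}
Here $\uHom(\cM,\cM')\in\Ind\cR$ represents the functor $W\mapsto\Hom(W\otimes\cM,\cM')$ on $\cR$.

For a $G$-scheme $X$, put
\[h_X(\cD)=\hocolim_{[n]\in\Delta^{op}}\KK\big(\Perf(X\times\Delta^n,G)\otimes_\cR\cD\big),\qquad h_X(Y)=h_X(D(Y)).\]
Thus $h_X(\Spec k)=\KH(X,G)$. The functor $\KK$ is lax symmetric monoidal, preserves filtered colimits and takes exact sequences to cofiber sequences \cite{BGT13,BGT14}. So $h_X$ takes values in $A$-modules and shares the last two properties. This has the following consequences, all natural in $X$.

\begin{enumerate}[\rm(H1)]
\item {\it Operations.} The functor $h_X$ is additive on cofiber sequences of $\cR$-linear functors. In the variable $Y$ it has pull-backs along maps of finite Tor-dimension and push-forwards along proper maps. The Grothendieck ring of equivariant vector bundles on $Y$ acts on $\pi_*h_X(Y)$, extending the action of $R(G)$.

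\item {\it Homotopy.} The evaluations $\cD\otimes_k\Perf(\bA^1)\to\cD$ at $0$ and $1$ induce homotopic maps on $h_X$. Indeed, they are the composites of one map to $h_{X\times\bA^1}(\cD)$ with the restrictions to $X\times0$ and $X\times1$, and $h_X$ is $\bA^1$-invariant in $X$.

\item {\it Localization.} Let $Z\subset Y$ be a closed $G$-subscheme, and let $Z_r$ be defined by the $r$-th power of its ideal. There is a cofiber sequence
\[\colim_r h_X(Z_r)\to h_X(Y)\to h_X(Y-Z).\]
Indeed, equivariant coherent sheaves on $Y-Z$ form the quotient of those on $Y$ by the Serre subcategory of sheaves coming from some $Z_r$. By the Artin--Rees lemma, a subsheaf of $\cF$ supported on $Z$ injects into $\cF|_{Z_r}$ for large $r$. This is Keller's criterion \cite[1.15]{Ke} for the sequence $\colim_rD(Z_r)\to D(Y)\to D(Y-Z)$ to be exact.
\end{enumerate}

\begin{lemma}\label{compare}
Let $X$ and $Y$ be $G$-schemes, with $Y$ smooth, such that $G$ acts freely on $X\times Y$. Then the external product gives an equivalence $h_X(Y)\simeq\KH(X\times Y,G)$, compatible with pull-backs.
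\end{lemma}

\begin{proof}
We show that $\boxtimes:\Perf(X,G)\otimes_\cR D(Y)\to\Perf(X\times Y,G)$ is an equivalence. The lemma follows on applying this to each $X\times\Delta^n$.

For $\cM,\cM'\in D(Y)$, represent $R\Gamma(Y,\cM^\vee\otimes\cM')$ by a bounded complex $W$ of rational representations. It is the filtered union of its finite-dimensional subcomplexes $W_\alpha$. Cohomology on a Noetherian stack commutes with filtered colimits of uniformly bounded complexes. On $[\Spec k/G]$, this identifies $\uHom(\cM,\cM')$ with the ind-object $(W_\alpha)$. On $[X/G]$, it then identifies \eqref{homs} with $\Hom(\cF,\cF'\otimes W)$. By flat base change and the projection formula this is $\Hom(\cF\boxtimes\cM,\cF'\boxtimes\cM')$. So $\boxtimes$ is fully faithful.

Let $q:X\times Y\to Q$ be the quotient map. As $Q$ is a Noetherian algebraic space, its perfect complexes are the compact objects of $D_{qc}(Q)$. By \cite[Theorem 2.1]{Ne} it suffices to show that any $\cF\in D_{qc}(Q)$ right orthogonal to the image of $\boxtimes$ is zero. Let $\cL$ be the external product of linearized ample bundles on $X$ and $Y$. Then $R\Gamma(Q,\cF\otimes\cL^a\otimes W)=0$ for all integers $a$ and all finite-dimensional representations $W$. Passing to the colimit, we may take $W=k[G]$. Since $\cO\otimes k[G]=q_*\cO$, this says that $R\Gamma(X\times Y,q^*\cF\otimes\cL^a)=0$ for all $a$. Ampleness gives $q^*\cF=0$, and so $\cF=0$.
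\end{proof}

\section{Equivariant Homotopy K-theory on the Borel construction}

\begin{definition}\label{adm}
An {\it admissible system} is a sequence of equivariant maps $U_1\to U_2\to\cdots$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Each $U_m$ is a non-empty $G$-stable open subscheme of a representation $W_m$. The action on $U_m$ is free, and $U_m/G$ is a scheme.
\item For each $m$ there is an $m'>m$ such that $U_m\to U_{m'}$ factors equivariantly as
\[U_m\xrightarrow{u\mapsto(0,u)}(U_m\times W_m)\cup(W_m\times U_m)\xrightarrow{\ \mu\ }U_{m'}.\]
\end{enumerate}
\end{definition}

These are the conditions from \cite[\S4.2]{MV} that \cite[\S3.1]{CJP} imposes on geometric classifying spaces. If a $G$-torsor $U$ has a scheme as quotient, then so does $U\times X$ for every $G$-scheme $X$ \cite[Proposition 7.1]{MFK}. Applied to $\tilde G$ acting on $\tilde G/G$, this also shows that an admissible system for $\tilde G\supseteq G$ is admissible for $G$.

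From now on $V=W_1$, which is a faithful representation, and $G$ acts on $P=\GL(V)$ by left multiplication.

\begin{lemma}\label{homotopy}
For every large $m$ there is an equivariant map $\sigma:P\to U_m$. Moreover, the two maps $U_m\times P\to U_{m'}$ that send $(u,g)$ to the images of $u$ and of $\sigma(g)$ are joined by a chain of equivariant $\bA^1$-homotopies.
\end{lemma}

\begin{proof}
Each $v\in V(k)$ gives an equivariant map $f_v:P\to W_1$, $g\mapsto gv$. Since $k$ is infinite, the open sets $f_v^{-1}(U_1)$ cover $P$. Choose $2^a$ of them that still cover. The map $\mu$ is defined outside a subset of codimension at least two, so it extends to an equivariant map $W_m^2\to W_{m'}$. For equivariant maps $f,f':P\to W_m$, the map $\mu\circ(f,f')$ sends $f^{-1}(U_m)\cup f'^{-1}(U_m)$ into $U_{m'}$. Pairing off the chosen maps $a$ times gives a map from all of $P$ to some $U_m$, and hence to all later terms.

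Put $u'=\sigma(g)$. The three paths $(tu',u)$, $(u',(1-t)u+tu')$ and $((1-t)u',u')$ lead from $(0,u)$ to $(0,u')$. Each keeps one coordinate in $U_m$, so we may compose them with $\mu$.
\end{proof}

\begin{lemma}\label{nilp}
The spectrum $\KH(U_m\times_GX)$ is bounded below, and a power of $J$ annihilates its homotopy groups.
\end{lemma}

\begin{proof}
Let $Y=U_m\times_GX$ and $d=\dim Y$. The first claim was recalled in \S\ref{defs}. The vector bundle on $Y$ defined by a representation is Zariski locally trivial. Hence $J$ acts by zero on the Zariski homotopy sheaves of $\KH$. The Zariski descent spectral sequence of $Y$ has only $d+1$ columns, so $J^{d+1}$ annihilates $\pi_*\KH(Y)$.
\end{proof}

\section{Derived completions}

The derived completion of an $A$-module $M$ along $\rho_G$ is
\[M\cpl=\Tot\big([s]\mapsto M\wedge_AB^{\wedge_A(s+1)}\big),\]
as in \cite{C08}. Replacing $B$ by $B\wedge\Hl$ or by $A\wedge\Hl$ gives the completion along $\rho_\ell\circ\rho_G$ or along $\rho_\ell$. Call $M$ {\it complete} if $M\to M\cpl$ is an equivalence. Completion preserves cofiber sequences. Every $B$-module is complete, because its augmented cosimplicial object is split.

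The fiber $I$ of $\rho_G$ is connective, since $R(G)\to\Z$ is onto. The $s$-th partial totalization is the cofiber of $M\wedge_AI^{\wedge_A(s+1)}\to M$ \cite[Proposition 2.14]{MNN}. Thus $M\cpl$ is the limit of a tower with layers
\begin{equation}\label{layers}
M\wedge_A\big(I^{\wedge_As}\wedge_AB\big),\qquad s\ge0.
\end{equation}
If these layers are $c$-connective, for example if $M$ is, then $M\cpl$ is $(c-1)$-connective.

\begin{lemma}\label{complete}
For every bounded below spectrum $H$, the $A$-module $\KH(U_m\times_GX)\wedge H$ is complete.
\end{lemma}

\begin{proof}
Put $M=\KH(U_m\times_GX)$. By Lemma \ref{nilp}, each truncation $\tau_{\le c}M$ is a finite extension of shifts of discrete $A$-modules annihilated by $J$. These are $B$-modules, because $R(G)/J=\pi_0B$. So $\tau_{\le c}M\wedge H$ is complete. The fiber of the completion map of $M\wedge H$ therefore equals that of $\tau_{>c}M\wedge H$. The connectivity of the latter tends to infinity with $c$, so the fiber is zero.
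\end{proof}

\section{Reduction to the variety of frames}

For a $G$-scheme $X$ and a spectrum $N$, call the pair $(X,N)$ {\it tame} in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $p=0$;
\item $p>0$ and $p$ acts invertibly on $N$;
\item $p>0$ and the geometric stabilizers of $X$ are linearly reductive.
\end{enumerate}
Given a second $G$-scheme $U$, possibly empty, and a $B$-module $N$, set
\[E^U_*(Y)=\pi_*\Big(\cofib\big(h_X(Y)\to h_{U\times X}(Y)\big)\wedge_AN\Big).\]
For $Y=\Spec k$, and by Lemma \ref{compare} also for $Y=P$, the cofiber here is that of $\KH(X\times Y,G)\to\KH(U\times X\times Y,G)$. The following result is proved in the next section.

\begin{theorem}\label{inj}
If $N$ is a $B$-module and $(X,N)$ is tame, then $E^U_*(\Spec k)\to E^U_*(P)$ is injective.
\end{theorem}

Write $M=\KH(X,G)$ and $M_m=\KH(U_m\times_GX)$, and let $d$ be the dimension of the scheme $P\times_GX$.

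\begin{proposition}\label{reduction}
Assume Theorem \ref{inj}. Let $H$ be a $c$-connective spectrum such that $(X,H)$ is tame. Then the natural maps
\begin{equation}\label{zigzag}
(M\wedge H)\cpl\longrightarrow\holim_m\,(M_m\wedge H)\cpl\longleftarrow\holim_m\,(M_m\wedge H)
\end{equation}
are equivalences, and these spectra are $(c-d-1)$-connective.
\end{proposition}

\begin{proof}
The right-hand map is an equivalence by Lemma \ref{complete}.

Let $N$ be a $B$-module with $(X,N)$ tame, and put $F(Y)=\pi_*(\KH(X\times Y,G)\wedge_AN)$. For large $m$, the projection $U_m\times P\to P$ has a section by Lemma \ref{homotopy}. So $E^{U_m}_*(P)$ is the cokernel of $F(P)\to F(U_m\times P)$. By the same lemma, the map $U_m\times P\to U_{m'}\times P$ is homotopic to one that factors through this projection. Hence $E^{U_{m'}}_*(P)\to E^{U_m}_*(P)$ is zero.

By Theorem \ref{inj}, the map $E^{U_{m'}}_*(\Spec k)\to E^{U_m}_*(\Spec k)$ is zero as well. The Milnor exact sequence now gives
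\[M\wedge_AN\simeq\holim_m\,(M_m\wedge_AN).\]
Take $N=B^{\wedge_A(s+1)}\wedge H$ and totalize over $s$. Since limits commute, the left-hand map of \eqref{zigzag} is an equivalence.

For the last claim, the layers \eqref{layers} of $(M\wedge H)\cpl$ have the form $M\wedge_AN$, where $N$ is a $c$-connective $B$-module and $(X,N)$ is tame. By Theorem \ref{inj} with $U=\emptyset$, their homotopy groups embed in those of $\KH(P\times_GX)\wedge_AN$. This spectrum is $(c-d)$-connective.
\end{proof}

\section{Proof of injectivity and of Theorem \ref{main}}

Fix $X$, $U$ and $N$ as in Theorem \ref{inj}, and write $E_*=E^U_*$. Properties (H1)--(H3) pass to $E_*$. Since $N$ is a $B$-module, {\it the ideal $J$ acts by zero on every $E_*(Y)$.}

\begin{lemma}\label{euler}
Let $\pi:Q\to Y$ be an equivariant vector bundle on a smooth $G$-scheme, and let $Q^\circ$ be the complement of the zero section. Then the kernel of $E_*(Y)\to E_*(Q^\circ)$ is contained in $\lambda_{-1}(Q^\vee)\cdot E_*(Y)$, where $\lambda_{-1}(Q^\vee)=\sum_a(-1)^a[\Lambda^aQ^\vee]$.
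\end{lemma}

\begin{proof}
Let $s$ be the zero section and let $y$ lie in the kernel. By (H3), $\pi^*y=i_*z$ for some thickening $i:Z_r\to Q$ of the zero section and some $z\in E_*(Z_r)$. Thus $y=s^*i_*z$. The map $\pi i$ is finite. If $K$ is the Koszul resolution of $s_*\cO_Y$, then
\[s^*i_*\cF\simeq(\pi i)_*(i^*K\otimes\cF).\]
So the functor $s^*i_*$ has a finite $\cR$-linear filtration with quotients $\Lambda^aQ^\vee[a]\otimes(\pi i)_*(-)$. Additivity gives $y=\lambda_{-1}(Q^\vee)\cdot(\pi i)_*z$.
\end{proof}

\begin{lemma}\label{torsor}
Let $T\to Y$ be a $\Ga$-torsor over a smooth $G$-scheme, with a compatible action of $G$ commuting with that of $\Ga$. In case {\rm(c)}, assume that $G$ acts freely on $X\times Y$. Then $E_*(Y)\to E_*(T)$ is injective.
\end{lemma}

\begin{proof}
In case (c), Lemma \ref{compare} identifies $h_X(Y)\to h_X(T)$ with pull-back in ordinary $\KH$ along a $\Ga$-torsor of algebraic spaces. This torsor is trivial on a Nisnevich cover by affine schemes, so the map is an equivalence. The same holds for $U\times X$, which settles this case.

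Now assume (a) or (b). The torsor corresponds to an extension $0\to\cO\to\cE\to\cO\to0$ of equivariant bundles. It is the complement, in the bundle of lines $\pi:\bP(\cE)\to Y$, of the section $Z$ defined by $\cO\subset\cE$. The tautological line bundle $L$ is equivariantly trivial on $Z$. Put $\xi=1-[L]$. The exact sequence $0\to L\to\pi^*\cE\to L^{-1}\to0$ gives $[L]+[L]^{-1}=2$, that is, $\xi^2=0$.

Suppose that $y\in E_*(Y)$ vanishes on $T$. By (H3), $\pi^*y=i_*z$ for some $i:Z_r\to\bP(\cE)$ and $z\in E_*(Z_r)$. Since $\pi_*\cO=\cO$ and $\pi_*L=0$, we have
\[y=\pi_*(\xi\cdot\pi^*y)=\pi_*i_*(\xi\cdot z).\]
It therefore suffices to show that $\xi$ acts by zero on $E_*(Z_r)$. Let $\cI$ be the ideal of $Z$ in $Z_r$, so that $\cI^r=0$. As $L$ is trivial on $Z$, its restriction to $[Z_r/G]$ comes from a torsor under the sheaf of groups $1+\cI$.

In case (b), this sheaf is annihilated by $p^r$. On $Z_r$ we get $1=[L]^{p^r}=(1-\xi)^{p^r}=1-p^r\xi$. Since $p$ is invertible on $E_*$, the class $\xi$ acts by zero.

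In case (a), push the torsor forward along the homomorphism
\[1+\cI\to1+\cI[t],\qquad u\mapsto u^t=\exp(t\log u).\]
This gives an equivariant line bundle $L^t$ on $Z_r\times\bA^1$. It is $\cO$ at $t=0$, it is $L$ at $t=1$, and it is trivial on $Z\times\bA^1$. The pull-backs $pr^*\cF$ generate the full subcategory $D(Z_r)\otimes_k\Perf(\bA^1)$ of $D(Z_r\times\bA^1)$, because $\Hom(pr^*\cF,pr^*\cF')=\Hom(\cF,\cF')\otimes_kk[t]$. The functor $\cF\mapsto L^t\otimes pr^*\cF$ lands in this subcategory, since its value on a sheaf $\cF$ has a finite filtration with quotients $pr^*(\cI^a\cF/\cI^{a+1}\cF)$. By (H2), $[L]$ acts as the identity on $E_*(Z_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Let $n=\dim V$. For $0\le j\le n$, let $Y_j$ be the variety of flags $0=V_0\subset\dots\subset V_j\subseteq V$ with $\dim V_a=a$, together with a non-zero vector in each $V_a/V_{a-1}$. Then $Y_0=\Spec k$ and $Y_{j+1}=Q_j^\circ$, where $Q_j$ is the bundle $V/V_j$ on $Y_j$. The bundle $V_j$ is an iterated extension of equivariantly trivial line bundles, so
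\[\lambda_t(Q_j^\vee)=\lambda_t(V^\vee)\,(1+t)^{-j}.\]
Hence every $[\Lambda^aQ_j^\vee]$ comes from $R(G)$. For $j<n$ the class $\lambda_{-1}(Q_j^\vee)$ has rank zero, so it comes from $J$ and acts by zero. By Lemma \ref{euler}, $E_*(\Spec k)\to E_*(Y_n)$ is injective.

A basis of $V$ identifies $Y_n$ with $P/\Gamma$, where $\Gamma$ is the group of upper unitriangular matrices. A normal series of $\Gamma$ with quotients $\Ga$ factors $P\to Y_n$ into $\Ga$-torsors, and we apply Lemma \ref{torsor} to each.

In case (c) we must check that $G$ acts freely on $X\times Y_n$. The stabilizer of a geometric point $(x,g\Gamma)$ is the unipotent subgroup scheme $G_x\cap g\Gamma g^{-1}$ of $G_x$. By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, a group scheme in characteristic $p$ is linearly reductive exactly when its identity component is of multiplicative type and has index prime to $p$. Such a group has no non-trivial unipotent subgroup scheme.
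\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M_\infty=\holim_mM_m$.

(i) Apply Proposition \ref{reduction} with $H=\bS$ and with $H=\bS[1/p]$. The completion map is natural, so the composite $M\to M\cpl\simeq M_\infty$ is the pull-back map.

(ii) For a bounded below spectrum $H$, consider the natural map
\[M_\infty\wedge\bS/\ell\wedge H\longrightarrow\holim_m\,(M_m\wedge\bS/\ell\wedge H).\]
It is an equivalence when $H$ is finite. The pair $(X,\bS/\ell\wedge H)$ is always tame. By Proposition \ref{reduction}, the target is $(c-d-1)$-connective when $H$ is $c$-connective. By the case $H=\bS$, so is the source. Comparing $H$ with its skeleta shows that the map is an equivalence whenever these are finite. This applies to $H=\mathbb{H}(\Z)\wedge\Hl^{\wedge(n-1)}$, for which $\bS/\ell\wedge H=\Hl^{\wedge n}$. Together with \eqref{zigzag} we obtain
\[\big(M\wedge\Hl^{\wedge n}\big)\cpl\simeq\holim_m\big(M_m\wedge\Hl^{\wedge n}\big)\simeq M_\infty\wedge\Hl^{\wedge n}.\]
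This is the first equivalence. The maps are natural in the coefficient spectrum, so we may totalize over $n$. On the left we get $M^\wedge_{\rho_\ell\circ\rho_G}$, whose cosimplicial object is the diagonal of $M\wedge_AB^{\wedge_A(\bullet+1)}\wedge\Hl^{\wedge(\bullet+1)}$. The other two terms give $\holim_m(M_m)^\wedge_{\rho_\ell}\simeq(M_\infty)^\wedge_{\rho_\ell}$. This is the second equivalence.

(iii) Let $\{U'_n\}$ be another admissible system. The stabilizers of $U'_n\times X$ are trivial, so (i) applies to it in every characteristic. By Lemma \ref{complete}, $\KH(U'_n\times X,G)$ is complete. Hence
\[\KH(U'_n\times X,G)\simeq\holim_m\KH(U_m\times U'_n\times X,G).\]
After taking the limit over $n$, the right side is symmetric in the two systems.

Finally, the maps used in (i) and (ii) are natural in the tower of $A$-modules $M\to\{M_m\}$. An equivariant map $f$ induces a map of such towers by pull-back. If $f$ is proper and perfect, the pull-back functors on perfect complexes have the $\cR$-linear right adjoints $(\mathrm{id}\times f)_*$. By Tor-independent base change, these commute with pull-back along all maps among the schemes $\Delta^n$ and $U_m\times\Delta^n$. They therefore form a map of diagrams \cite[Corollary 4.7.4.18]{Lu}, and again induce a map of towers.
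\end{proof}

\begin{remark}
If the admissible system comes from $\tilde G\supseteq G$, then the Euler classes above come from $R(\tilde G)$. The same proof then applies with $A=\bK(\Spec k,\tilde G)$. So one may also complete along $\rho_{\tilde G}$ in Theorem \ref{main}.
\end{remark}

\section{Appendix: groups that are not linearly reductive}

Let $p>0$, and let $C=\Z/p$ act on $\bP^1$ by $x\mapsto x+1$. We use the notation of section 2 for the group $C$. Put $z=1/x$, let $Z_r=\Spec k[z]/(z^r)$ be the $r$-th thickening of the fixed point $\infty$, and let $\xi=1-[\cO(-\infty)]$. As $C$ has no non-trivial characters, $\xi$ restricts to zero on $Z_1$. The next lemma thus shows that $\KH(-,C)$ is not invariant under nilpotent thickenings.

\begin{lemma}\label{nonzero}
For some $r$, the class of $\xi$ in $\pi_0\KH(Z_r,C)$ is non-zero.
\end{lemma}

\begin{proof}
The regular representation $kC$ generates a thick tensor ideal of $\cR$. Let $\cS$ be the idempotent completion of the quotient, that is, the stable module category of $C$. Put $S(Y)=\cS\otimes_\cR D(Y)$. This is the idempotent completion of the quotient of $D(Y)$ by the objects $kC\otimes\cF$.

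On $\bP^1-\infty$, the function $u=-x^{p-1}$ satisfies $\sum_{g\in C}g(u)=1$. So $1\mapsto\sum_gg\otimes g(u)$ is an equivariant splitting of $kC\otimes\cO\to\cO$, and $S(\bP^1-\infty)=0$. Tensoring the exact sequence in (H3) with $\cS$ now gives $\colim_rS(Z_r)\simeq S(\bP^1)$. Hence there are an $r$ and an object $\omega\in S(Z_r)$ with $i_*\omega\simeq\cO$ in $S(\bP^1)$, where $i:Z_r\to\bP^1$ is the inclusion.

Consider the exact functors
\[\Phi_n:\Perf(Z_r\times\Delta^n,C)\to S(\Delta^n),\qquad\cF\mapsto pr_{2*}(\cF\otimes pr_1^*\omega).\]
By base change they are compatible with the simplicial operators. So they induce a map
\[\Phi:\KH(Z_r,C)\to\Theta=\hocolim_n\KK(S(\Delta^n)).\]
For $\cF$ perfect on $\bP^1$, the projection formula gives $\Phi_0(i^*\cF)\simeq R\Gamma(\bP^1,\cF\otimes i_*\omega)\simeq R\Gamma(\bP^1,\cF)$ in $\cS$. Since $R\Gamma(\bP^1,\cO(-\infty))=0$, we find that $\Phi(\xi)=[k]$, the class of the trivial representation.

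It remains to see that $[k]\neq0$ in $\pi_0\Theta$. As $\Delta^n$ is regular, the objects $kC\otimes\cF$ generate the subcategory of $D(\Delta^n)$ of perfect complexes over the ring $kC\otimes_kk[\Delta^n]$. This gives a cofiber sequence
\[\KH(\Spec kC)\to\KH(\Spec k,C)\to\Theta.\]
Now $kC\cong k[t]/(t^p)$, so $\pi_0\KH(\Spec kC)=\Z$, generated by the free module. Its image has rank $p$, whereas $[k]$ has rank $1$. So $[k]$ is non-zero in $\pi_0\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
{\it Step 1: a normal surface.} Take $r$ as in the lemma. Let $C$ act on $\bP^1\times\bP^1$ through the first factor, and let $y$ be a coordinate on the second. Let $X$ be the blow-up along $Z_r\times\{0\}$, which is defined by the regular sequence $(z^r,y)$. Its only possible singularity is the isolated hypersurface singularity $yv=z^r$. So $X$ is a normal projective surface. The exceptional divisor $j:F\to X$ is a $\bP^1$-bundle $q:F\to Z_r$, with conormal bundle $\cO(1)$.

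Put $\alpha=j_*q^*\xi\in\pi_0\KH(X,C)$. Then $j^*\alpha=(1-[\cO(1)])\cdot q^*\xi$, and so
\[q_*\big([\cO(-1)]\cdot j^*\alpha\big)=q_*\big([\cO(-1)]-1\big)\cdot\xi=-\xi.\]
Thus $\alpha\ne0$.

Now let $\{U_m\}$ be any admissible system for $C$. Ordinary $\KH$ is invariant under nilpotent thickenings, so restriction gives $\holim_m\KH(U_m\times_CZ_r)\simeq\holim_m\KH(U_m\times_CZ_1)$. Hence $\xi$ vanishes on the Borel construction of $Z_r$. Pull-back to the Borel construction commutes with $q^*$ and $j_*$. So $\alpha$ vanishes on the Borel construction of $X$.

{\it Step 2: the group $G$.} By Nagata's theorem, either $G^0$ is not a torus or $p$ divides the number of geometric components of $G$. In both cases $G(\bar k)$ has a non-trivial unipotent element, and hence an element of order $p$. So $C\subset G_{k'}$ for some finite extension $k'/k$. Carry out Step 1 over $k'$, and regard $X'=G_{k'}\times_CX$ as a $k$-scheme. It is normal and quasi-projective, and $[X'/G]=[X/C]$. Therefore $\alpha$ is a non-zero element of $\pi_0\KH(X',G)$ that vanishes on the Borel construction.

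The ring $A=\bK(\Spec k,G)$ acts on $\KH(X',G)$ through $\bK(\Spec k',C)$. By d\'evissage, the forgetful map $\bK(\Spec k',C)\to\bK(\Spec k')$ is an equivalence. The resulting ring map $A\to\bK(\Spec k')$ factors through $\rho_G$. So $\KH(X',G)$ is a $B$-module, and is complete. If $G=C$, we may take $k'=k$ and $X'=X$.
\end{proof}

\begin{remark}
The example also locates the error in \cite{CJP}. Take $G=\GL_2$, with maximal torus $T$. The group $C$ acts freely on $G/T$. The argument of Step 1 therefore shows that $\alpha$ vanishes in $\KH(X',T)=\KH(X\times G/T,C)$. Restriction from $G$ to a Borel subgroup is split injective. So restriction from the Borel subgroup to $T$ is not injective, contrary to \cite[Lemma 2.8]{CJP}. The proof given there assumes that $\KH$ is unchanged by a product with an affine space on which the group acts non-linearly.
\end{remark}

\end{document}
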